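\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\title{Stochastic Quantization of Chern-Simons Theory\\ beyond Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complex Langevin equation of non-Abelian Chern-Simons theory, regulated by a Yang-Mills term or by a gauge-covariant kernel. Its approach to equilibrium has been established only in perturbation theory. With an ultraviolet cutoff, and around a flat connection without moduli, we prove that at large level $k$ the process itself reproduces the Faddeev-Popov integral up to an error $e^{-ck}$ at all large stochastic times. One has only to discard runaway trajectories, which occur at an exponentially small rate. We also prove agreement to all orders, ghosts included, and recover the partition function from stochastic averages. Finally we show that runaways cannot be kept: on $S^3$ they make high moments of the Yang-Mills action diverge for every $k$.
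\end{abstract}

\section{Introduction}

Chern-Simons (CS) theory is the basic example of a quantum field theory whose observables are topological invariants \cite{Wi}. It is also a severe test for Stochastic Quantization (SQ) \cite{PW}, since its Euclidean weight is a pure phase. The Langevin equation must then be solved in the complexified space of fields \cite{Par}, and its linear part oscillates without damping.

Let us recall the usual remedy. On a closed oriented Riemannian manifold $M_3$ one adds a Yang-Mills term and considers the weight $e^{-kS}$, with
\begin{gather}
S=\beta S_{YM}-iS_{CS},\label{action}\\
S_{YM}=\frac12\|F\|^2,\qquad
S_{CS}=\frac1{4\pi}\int_{M_3}\tr\Big(A\wedge dA+\frac23A\wedge A\wedge A\Big).\nonumber
\end{gather}
We have absorbed the charge $e$ into $A$. In the notation of \cite{CRS}, $k=\kappa/e^2$ and $\beta\propto1/(\kappa\Lambda^2)$, so that perturbation theory is an expansion in $\hbar\equiv1/k$ and the regulator is removed at $\beta=0$. The field evolves under the force $-\delta S/\delta A$ and a real white noise of variance $2\hbar$. For a gauge-invariant observable $f$, SQ asserts that noise averages $\E$ tend to path-integral averages:
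\begin{equation}
\lim_{t\to\infty}\E f(A_t)=\langle f\rangle .\label{claim}
\end{equation}

Cugliandolo, Rossini and Schaposnik \cite{CRS} verified the analogue of (\ref{claim}) for the transverse propagator up to order $e^2$. They kept only transverse internal lines, relying on the Parisi-Wu conjecture that the longitudinal ones supply the ghosts. They also discussed the field-independent kernel of \cite{WZ,FH}, for which perturbative convergence had been obtained to all orders. Memory kernels were later applied to the Abelian theory \cite{MS}, and the supersymmetric formulation has recently been revisited in \cite{Ku}.

For real actions much more is known. There are classical all-order arguments \cite{FI}, recent complete proofs for scalar fields \cite{BCG}, and all-order convergence proofs for lattice gauge fields \cite{DL}. The Faddeev-Popov measure was derived from SQ in \cite{BZ,HK}.

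For complex actions, however, perturbation theory does not decide whether (\ref{claim}) holds. The known justifications assume decay and spectral properties of the unknown distribution of the process \cite{ASS,NNS,CDK}. The necessary and sufficient condition of \cite{MSS} is likewise a test to be applied to that distribution; see \cite{Ma} for a recent comparison of these criteria. In simple models the process has been seen to stay near the correct value for some time and then leave it \cite{SSSS}. A semiclassical argument \cite{HHT} indicates failure when several dominant saddle points have different phases, and leaves the case of a single saddle undecided.

Our main result treats the process around a single saddle, with no assumption on its distribution. We impose an ultraviolet cutoff and start at a flat connection without moduli. Let $\tau$ be the first time at which the complexified field leaves a fixed neighbourhood of it, and let $\langle f\rangle$ be the Faddeev-Popov average in that sector. We prove that, for all large $k$ and \emph{all} $t\ge0$,
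\begin{equation}
\begin{gathered}
\big|\,\E[f(A_t)\mid\tau>t]-\langle f\rangle\,\big|\le C\|f\|\,(e^{-ct}+e^{-ck}),\\
\Prob(\tau\le t)\le C(1+t)\,e^{-ck}.
\end{gathered}\label{intro}
\end{equation}
The error is thus smaller than every term of the perturbative series. To our knowledge no bound of this kind was available for the complex Langevin equation of an interacting gauge theory. Throughout, $C$ and $c$ denote positive constants which may depend on the cutoff, but not on $k$, $t$ or $f$ unless we say so.

Our plan is the following. In Section 2 we define the cut-off process and prove (\ref{claim}) to all orders, with ghosts. In Section 3 we prove (\ref{intro}), and use it to construct a true equilibrium state, to remove the Yang-Mills regulator and to compute the partition function. In Section 4 we show that (\ref{claim}), taken literally, is false. Section 5 summarizes what has and has not been achieved.

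\section{Relaxation of the regulated process to all orders}

In this Section we show that stochastic perturbation theory relaxes, order by order, to the Faddeev-Popov series. We take $G=SU(N)$, with the scalar product $-\tr$ on its Lie algebra, fix a flat connection $A_0$, and consider two cutoffs.

\medskip\noindent
a) \emph{Modes.} We put $A=A_0+z$, with $z$ in the span of finitely many eigenforms of $*d_{A_0}$ with eigenvalues $p\neq0$. These are the transverse fields used in the computation of \cite{CRS}. No gauge freedom is retained, and the gauge group $\cG$ below is trivial.

\medskip\noindent
b) \emph{Lattice.} We triangulate $M_3$ and put $U_{vw}=U_{wv}^{-1}\in G$ on the edges. Now $\cG$ consists of one copy of $G$ per vertex, and $S_{YM}$ is Wilson's action, with any positive weights on the triangles. We use coordinates $U_{vw}=e^{z_{vw}}U_{0,vw}$, where $U_0$ is given by the parallel transports of $A_0$.

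Lattice CS terms go back to \cite{Lu}. We need an analytic one, which we obtain from the description of almost flat bundles by projectors \cite{CGM}. Choose smooth real functions $\chi_v$, supported in the open stars of the vertices, with $\sum_v\chi_v^2=1$. Form the Hermitian block matrix $(\chi_v(x)\chi_w(x)U_{vw})$, with $U_{vv}=1$. For flat $U$ it is a projector of rank $N$, and its range, with the projected derivative, is the flat bundle defined by $U$. For nearly flat $U$ let $P(x,U)$ be its spectral projector on the eigenvalues above $1/2$. It is analytic in $U$, and gauge transformations conjugate it by $x$-independent unitary matrices.

Let $\mathcal F$ be the traceless part of $P\,dP\wedge dP$, with $d$ acting on both $x$ and $U$. Then $\frac1{4\pi}\int_{M_3}\tr\mathcal F\wedge\mathcal F$ is a closed one-form in $U$. It equals $\frac1{2\pi}\int\tr F\wedge\delta A$ for the traceless part of the projected connection. It therefore vanishes at flat $U$ and, by the Bianchi identity, along gauge orbits. Hence near the orbit of $U_0$ it is the differential of an analytic gauge-invariant function. This function, normalized to the CS invariant of $A_0$ at $U_0$, is our $S_{CS}$.

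\medskip
In both cases $z\in\mathbb R^n$, and $S$ is analytic and stationary at $z=0$. We subtract the constant $S(0)$ and call $H$ the Hessian at $0$, a complex symmetric matrix. We write $\nabla_i=X_{ji}(z)\partial_j$ for the orthonormal right-invariant derivatives, so that $X(0)=1$; in case a), $X\equiv1$. An infinitesimal gauge transformation reads $\delta z=D(z)\xi$. We set $D_0=D(0)$ and $\cN=\ker D_0^T$, the Landau gauge slice. By gauge invariance $H$ annihilates the range of $D_0$, and hence it preserves the complexified slice $\cN_{\mathbb C}$.

All these objects extend holomorphically to a complex ball around $0$, where we consider the Stratonovich equation
\begin{equation}
\begin{aligned}
dz={}&\big[X(-K\nabla S+\hbar\,\sigma\,\nabla\!\cdot\!\sigma)-\alpha D(z)D_0^Tz\big]dt\\
&+\sqrt{2\hbar}\,X\sigma\circ dW,\qquad z_0=0 .
\end{aligned}\label{lang}
\end{equation}
Here $W$ is a real Brownian motion, $K=\sigma\sigma^T$ is a kernel and $(\nabla\!\cdot\!\sigma)_l=\nabla_i\sigma_{il}$. The term with $\alpha\ge0$ is Zwanziger's gauge-fixing force \cite{Zw}. On holomorphic functions the generator is
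\begin{equation}
L=\hbar\,e^{S/\hbar}\,\nabla_i\,e^{-S/\hbar}K_{ij}\nabla_j-\alpha\,(D(z)D_0^Tz)\cdot\partial .\label{gen}
\end{equation}

We allow two kernels. The first is $K=\sigma=1$, which gives the equation of \cite{CRS}. The second is
\begin{equation}
K_{ij}=\tfrac12\{\nabla_i,\nabla_j\}(\beta S_{YM}+iS_{CS}),\qquad
\sigma=\tfrac12\big(1+K,\;i(1-K)\big),\label{kernel}
\end{equation}
with $\sigma$ an $n\times2n$ matrix. It is gauge covariant, and $K(0)=H^\dagger$. For $\beta=0$ it reads $-\frac i{2\pi}*d_A$ in the continuum, a covariant form of the kernel of \cite{WZ,FH}, and $-K\nabla S$ is then proportional to the Yang-Mills force $-d_A^*F$.

Our one hypothesis is linear stability on the slice: for some $\lambda>0$,
\begin{equation}
\re\,b^\dagger K(0)Hb\ge\lambda|b|^2,\qquad b\in\cN_{\mathbb C}.\label{stab}
\end{equation}
The left side is $b^\dagger(\re H)b$ for the first kernel and $|Hb|^2$ for the second. In case a) the eigenvalues of $H$ are $\beta p^2+ip/2\pi$. So (\ref{stab}) holds for $\beta>0$, and with the second kernel also for $\beta=0$. In case b) the Hessian of $S_{YM}$ vanishes exactly on the twisted cocycles. So (\ref{stab}) holds for $\beta>0$, with either kernel, whenever $H^1(M_3;\mathrm{ad}A_0)=0$. Reducible connections, such as the trivial one on $S^3$, are allowed.

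We now eliminate the gauge directions, in the spirit of \cite{HK}. The stabilizer $\cH\subset\cG$ of $z=0$ acts linearly and orthogonally on $\cN$. Let $\mathfrak m=(\ker D_0)^\perp$. By the inverse function theorem every small $z$ is uniquely the gauge transform, by some $e^\xi$ with small $\xi\in\mathfrak m$, of a point $q(z)\in\cN$. The map $q$ is holomorphic and $\cH$-equivariant, and its differential at $0$ is the orthogonal projection on $\cN$.

By an observable we mean a function $f$ which is holomorphic and bounded in a fixed complex ball $|z|<r_0$ and gauge invariant on real fields; $\|f\|$ is its supremum there. Products of Wilson loops are examples. Near $0$ we have $f=\phi\circ q$, where $\phi=f|_{\cN_{\mathbb C}}$ is $\cH$-invariant. Conversely, by the slice theorem for compact groups, every $\cH$-invariant $\phi$ defines a gauge-invariant function near the orbit.

Let $\cL\phi$ be the restriction to the slice of $L(\phi\circ q)$, taken with $\alpha=0$. The first term of (\ref{gen}) commutes with $\cG$, and the second annihilates invariant functions. Therefore, for invariant $\phi$ and any $\alpha$,
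\begin{equation}
L(\phi\circ q)=(\cL\phi)\circ q ,\label{reduce}
\end{equation}
first for real $z$ and then, by analyticity, for complex $z$. Expanding around $b=0$, we have $\cL=\cL_0+\cL_1$ with
\begin{equation}
\cL_0=-(K(0)Hb)\cdot\partial,\qquad
\cL_1=w^i\partial_i+\hbar\,(g^{ij}\partial_i\partial_j+h^i\partial_i).\label{split}
\end{equation}
The coefficients are holomorphic and independent of $\hbar$, with $w=O(|b|^2)$ and $g^{ij}=\nabla q^i\cdot K\nabla q^j$.

On invariant integrands the Haar measure reduces to a constant times $J(b)\,db$, where
\begin{equation}
J(b)=\det{}_{\mathfrak m}\big(D_0^TD(b)\big)\big/\det X(b)
\end{equation}
is the Faddeev-Popov determinant times the Haar density. For invariant $\phi$ one has
\begin{equation}
Je^{-S/\hbar}\,\cL\phi=\hbar\,\partial_i\big(Je^{-S/\hbar}g^{ij}\partial_j\phi\big).\label{div}
\end{equation}
Indeed, multiply $Lf$ by $e^{-S/\hbar}$ and by a smooth invariant function supported near the real orbit, integrate by parts using (\ref{gen}), and reduce both integrals to $\cN$. This shows that the two sides of (\ref{div}) have the same integral against every $\cH$-invariant test function. Both sides are $\cH$-invariant, so they are equal on $\cN$, and by analyticity on $\cN_{\mathbb C}$.

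Let $n_0=\dim\cN$. The Faddeev-Popov average in the sector of $A_0$ is
\begin{equation}
\langle f\rangle=\frac1Z\int_\Gamma\phi\,Je^{-S/\hbar}\,db,\qquad Z=\int_\Gamma Je^{-S/\hbar}\,db .\label{FP}
\end{equation}
Here $\Gamma$ is a ball around $0$ in a real $n_0$-plane of $\cN_{\mathbb C}$ on which $\re b^THb$ is positive definite, small enough that $\re S\ge c|b|^2$ on it. For $\beta>0$ we can take the real slice. For $\beta=0$ we rotate each eigendirection of $H$ by $e^{\pm i\pi/4}$, which is the Fresnel prescription.

Rescaling $b$ by $\sqrt\hbar$ shows that $\hbar^{-n_0/2}Z$ tends to a non-zero Gaussian integral. Hence, for small $\hbar$,
\begin{equation}
|\langle\phi\rangle|\le C\sup_\Gamma|\phi|,\qquad
|\langle\cL\phi\rangle|\le Ce^{-ck}\sup_\Gamma|\partial\phi| .\label{SD}
\end{equation}
The second bound follows from (\ref{div}), since only a term on $\partial\Gamma$ is left. Shrinking $\Gamma$ changes (\ref{FP}) by $O(e^{-ck})\|f\|$. The asymptotic expansion $\langle f\rangle\sim\sum_j\hbar^jf_j$ is the Landau gauge Feynman series, with the ghost loops coming from $J$.

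We can now compare it with stochastic perturbation theory, in which (\ref{lang}) is solved as a formal series in $\sqrt\hbar$. Each coefficient obeys a linear equation whose sources are polynomials in the previous ones. Thus all moments exist, and It\^o's formula holds order by order.

Give weight $1$ to $b$ and weight $2$ to $\hbar$. Let $\mathcal P$ be the finite-dimensional space of invariant polynomials in $(b,\hbar)$, modulo terms of weight greater than $2j$. Such terms contribute $O(\hbar^{j+1/2})$ to both kinds of average. Since $\cL$ does not lower the weight, it acts on $\mathcal P$, and (\ref{reduce}) gives
\begin{equation}
\E f(z_t)=(e^{t\cL}\phi)(0)+O(\hbar^{j+1/2})\label{formal}
\end{equation}
as formal series.

Order the monomials first by the power of $\hbar$ and then by the degree in $b$. Then $\cL_1$ is strictly triangular. By (\ref{stab}), the eigenvalues of $\cL_0$ in degree $m$ have real part at most $-m\lambda$. Polynomials in $\hbar$ alone are annihilated by $\cL$, and on the quotient by them all eigenvalues of $\cL$ have real part at most $-\lambda$. We can therefore write
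\[
\phi=\phi_\infty(\hbar)+\cL\psi\quad\text{in }\mathcal P,
\]
and $e^{t\cL}\phi$ tends exponentially to $\phi_\infty$. On the other hand, (\ref{SD}) gives $\langle\phi\rangle=\phi_\infty+O(\hbar^{j+1/2})$. Writing $\E f(z_t)=\sum_j\hbar^jf_j(t)$, we have proved that, for every order $j$ and every $\alpha\ge0$,
\begin{equation}
|f_j(t)-f_j|\le C_j\,(1+t)^{C_j}\,e^{-\lambda t},\label{allorders}
\end{equation}
with $C_j$ depending also on $f$. On the lattice with $\alpha=0$, this says that the unfixed longitudinal modes produce exactly the ghost diagrams, as was assumed in \cite{CRS}.

For transverse lines, (\ref{allorders}) also gives an identity of integrands on $\mathbb R^3$, where no cutoff is needed. Take $K=1$, $\beta>0$, and any labelled graph without vacuum components, with non-zero momenta on its lines. Give each line its own copy of the transverse field with that momentum, and give each vertex its own coupling constant. Let $f$ be the product of the external fields. This is a finite-dimensional system satisfying (\ref{stab}), and our proof applies to it. The term of (\ref{allorders}) which is linear in every coupling states that the stochastic diagrams on that graph add up, as $t\to\infty$, to its Feynman integrand. Eqs.\ (2.21) and (2.22) of \cite{CRS} are the one-loop, two-leg cases.

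\section{The connection between the process and the path integral}

We now turn from formal series to the actual solution of (\ref{lang}). We assume (\ref{stab}), take $\alpha>0$, and let $\tau$ be the first time at which $|z_t|=\rho$, for a small fixed $\rho$. We shall prove (\ref{intro}).

The usual argument \cite{ASS} interpolates between the two averages by means of the evolved observable $e^{t\cL}\phi$, whose existence and growth are not under control. We replace it by a polynomial of degree proportional to $k$, as in the optimal truncation of a divergent series. Up to that degree the damping in $\cL_0$ dominates the diffusion, and what is left out is exponentially small.

Decompose a holomorphic function on the slice into homogeneous parts, $\phi=\sum_m\phi_m$, and define the submultiplicative norm
\begin{equation}
\|\phi\|_r=\sum_m r^m\sup_{|b|\le1}|\phi_m(b)|,\qquad b\in\cN_{\mathbb C}.
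\end{equation}
For $r\le r_0/2$, Cauchy's inequality gives $\|\phi\|_r\le2\|f\|$. Applied on a circle of radius $1/m$, it also gives $\|\partial_i\phi_m\|_r\le3m\|\phi_m\|_r/r$. There is a constant $\mu$ such that, for all small $r\le1$,
\[
\sum_i\|w^i\|_r\le\mu r^2,\qquad \sum_{ij}\|g^{ij}\|_r\le\mu,\qquad\sum_i\|h^i\|_r\le\mu .
\]
It follows that
\[
\|\cL_1\phi_m\|_r\le m\,(3\mu r+12\mu\hbar m/r^2)\,\|\phi_m\|_r .
\]
Fix such an $r$ with $3\mu r\le\lambda/4$, and set $\ell=\lfloor\lambda r^2k/(48\mu)\rfloor$. Then, for $m\le\ell$,
\begin{equation}
\|\cL_1\phi_m\|_r\le\tfrac12\lambda m\,\|\phi_m\|_r,\qquad
\|e^{t\cL_0}\phi_m\|_r\le e^{-\lambda mt}\|\phi_m\|_r .\label{dom}
\end{equation}
The second bound holds because $e^{t\cL_0}\phi(b)=\phi(e^{-tK(0)H}b)$.

Let $\Pi$ be the truncation to degrees $m\le\ell$, and define
\[
u_t=e^{t\Pi\cL}\,\Pi\phi .
\]
This is an invariant polynomial. Let $u_t'$ be its non-constant part. Since $\cL$ annihilates constants, (\ref{dom}) bounds the upper right derivative of $\|u_t'\|_r$ by
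\[
\sum_{m\ge1}\big(-\lambda m+\tfrac12\lambda m\big)\|(u_t)_m\|_r\le-\tfrac12\lambda\|u'_t\|_r .
\]
Thus $\|u_t'\|_r\le e^{-\lambda t/2}\|\phi\|_r$. Only the degrees $1$ and $2$ feed the constant term, so $|\partial_tu_t(0)|\le\lambda\|u_t'\|_r$. Hence $u_t(0)$ has a limit $u_\infty$, and
\begin{equation}
\|u_t-u_\infty\|_r\le3e^{-\lambda t/2}\|\phi\|_r .\label{decay}
\end{equation}

The polynomial $u_t$ fails to solve the exact evolution equation by
\[
R_t\equiv\cL u_t-\partial_tu_t=(1-\Pi)\cL_1u_t' .
\]
By (\ref{dom}), $\|R_t\|_r\le\lambda\ell\|u_t'\|_r$. Both $R_t$ and $\phi-u_0$ contain only degrees above $\ell$. On the smaller ball $|b|\le r/2$ we therefore gain a factor $2^{-\ell}$:
\begin{equation}
|R_t|\le\lambda\ell\,2^{-\ell}e^{-\lambda t/2}\|\phi\|_r,\qquad|\phi-u_0|\le2^{-\ell}\|\phi\|_r .\label{rem}
\end{equation}

We shall show that both averages are close to the number $u_\infty$. For the path integral, shrink $\Gamma$ so that it lies in $|b|\le r/2$, and write
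\[
u_\infty-\langle u_0\rangle=\int_0^\infty\big(\langle\cL u_t\rangle-\langle R_t\rangle\big)\,dt .
\]
On $\Gamma$ we have $|\partial u_t|\le C\|u_t'\|_r$. Then (\ref{SD}) and (\ref{rem}) give
\begin{equation}
|\langle f\rangle-u_\infty|\le Ce^{-ck}\|f\| .\label{side1}
\end{equation}

For the process we first need the escape rate. In It\^o form, (\ref{lang}) has drift $v(z)+O(\hbar)$, with
\[
v(z)=-(K(0)H+\alpha D_0D_0^T)z+O(|z|^2).
\]
The two matrices act on $\cN_{\mathbb C}$ and on its orthogonal complement respectively. After decreasing $\lambda$ if necessary, we can thus choose $\rho$ so that
\[
2\re z^\dagger v(z)\le-\lambda|z|^2\quad\text{and}\quad|q(z)|\le r/2\qquad\text{for }|z|\le\rho .
\]
This is where $\alpha>0$ is used. Let $V=e^{x}$ with $x=\gamma k|z|^2$, and let $\mathcal A$ be the generator of the process as a real diffusion in $\mathbb C^n$. It\^o's formula gives $\mathcal AV\le(-\lambda x+C\gamma x+C\gamma)V$ in the ball. For a small fixed $\gamma$ this implies
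\begin{equation}
\mathcal AV\le C_0-V,\label{lyap}
\end{equation}
with $C_0\ge1$ independent of $k$.

Set $\epsilon=3C_0e^{-\gamma\rho^2k}$, and take $k$ so large that $\epsilon\le1/4$. Suppose that $\E[V(z_j)\mid\tau>j]\le2C_0$ at an integer time $j$, as is true for $j=0$. Apply Dynkin's formula to $V$ between $j$ and $\min(\tau,j+1)$. Since $V=e^{\gamma\rho^2k}$ on the boundary, we find
\begin{equation}
\Prob(\tau\le j+1\mid\tau>j)\le\epsilon .\label{hazard}
\end{equation}
The same formula applied to $e^tV$ gives
\[
\E[V(z_{j+1})\mid\tau>j+1]\le\frac{(1+e^{-1})C_0}{1-\epsilon}\le2C_0 .
\]
By induction (\ref{hazard}) holds for all $j$. The survival probability $\Theta(t)=\Prob(\tau>t)$ thus obeys, for $s\le t$ and large $k$,
\begin{equation}
1-\Theta(t)\le\epsilon(1+t),\qquad
\frac{\Theta(s)}{\Theta(t)}\le(1-\epsilon)^{-(t-s+2)}\le2e^{\lambda(t-s)/4}.\label{surv}
\end{equation}

Now put $\tilde u=u-u_\infty$ and $b_s=q(z_s)$. Apply It\^o's formula to $\tilde u_{t-s}(b_s)$ for $0\le s\le\min(t,\tau)$. By (\ref{reduce}) its drift is $R_{t-s}(b_s)$, and we obtain the exact identity
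\begin{equation}
\begin{aligned}
\E[\tilde u_0(b_t);\tau>t]={}&\tilde u_t(0)-\E[\tilde u_{t-\tau}(b_\tau);\tau\le t]\\
&+\int_0^t\E[R_{t-s}(b_s);\tau>s]\,ds .
\end{aligned}
\end{equation}
Divide by $\Theta(t)\|\phi\|_r$ and use (\ref{decay}), (\ref{rem}) and (\ref{surv}). The first term on the right is at most $6e^{-\lambda t/4}$, and the third is at most $C\ell\,2^{-\ell}$. In the second, split according to $\tau\in(j,j+1]$. By (\ref{hazard}) it is at most
\[
\sum_{0\le j<t}3e^{-\lambda(t-j-1)/2}\,\epsilon\,\frac{\Theta(j)}{\Theta(t)}\le C\epsilon .
\]
Finally $f(z_t)$ differs from $u_0(b_t)$ by at most $2^{-\ell}\|\phi\|_r$. Combining these bounds with (\ref{side1}), we arrive at our main result. There is a $k_0$ such that, for all $k\ge k_0$, all $t\ge0$ and all observables,
\begin{equation}
\big|\,\E[f(z_t)\mid\tau>t]-\langle f\rangle\,\big|\le C\|f\|\,\big(e^{-\lambda t/4}+e^{-ck}\big).\label{main}
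\end{equation}
Together with (\ref{surv}), this proves (\ref{intro}). We draw three consequences.

The first is that a true equilibrium state exists after a minimal change of the dynamics. Reset the field to $z=0$ whenever it reaches $|z|=\rho$, and also at the rings of an independent Poisson clock of rate $e^{-k}$. Two copies driven by the same noise and clock coincide after the first ring. The process therefore converges in total variation to a unique stationary probability measure $\pi$. Averaging over one cycle between resets gives
\[
\pi(f)=\frac{\int_0^\infty\exp(-te^{-k})\,\E[f(z_t);\tau>t]\,dt}{\int_0^\infty\exp(-te^{-k})\,\Theta(t)\,dt}.
\]
By (\ref{hazard}) the denominator is at least $c/(\epsilon+e^{-k})$. Hence (\ref{main}) yields
\begin{equation}
|\pi(f)-\langle f\rangle|\le Ce^{-ck}\|f\| .\label{equil}
\end{equation}

The second concerns the limit $\Lambda\to\infty$. Use the kernel (\ref{kernel}), and suppose that $H$ is invertible on $\cN_{\mathbb C}$ at $\beta=0$. This is always so in case a), and is an additional condition on the lattice. Then $\lambda$, $\mu$, $\rho$ and the rotated contour $\Gamma$ can be chosen uniformly in an interval $0\le\beta\le\beta_0$. Consequently (\ref{main}) and (\ref{equil}) hold with constants independent of the Yang-Mills regulator, and they hold for the pure CS action itself.

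The third concerns the full lattice integral. Let $\beta>0$, and suppose that every flat connection has $H^1=0$, as happens when $\pi_1(M_3)$ is finite. The flat orbits are then isolated, hence finite in number; we label them by $\nu$. Extend $S_{CS}$ away from them as an arbitrary real measurable function. Outside small neighbourhoods of these orbits $|e^{-kS}|\le e^{-ck}$. So, for any product $f$ of Wilson loops, (\ref{equil}) gives
\begin{equation}
\int f\,e^{-kS}\,dU=\sum_\nu v_\nu\,e^{ikS_{CS}(A_\nu)}\,Z_\nu\,\pi_\nu(f)+O(e^{-ck}).\label{sum}
\end{equation}
Here the constant $S(0)$ has been restored, $Z_\nu$ is the integral in (\ref{FP}), and $v_\nu$ is the $k$-independent constant from the reduction of the Haar measure.

The weights $Z_\nu$ are themselves determined by the process. In each sector $\partial_k\log Z=-\langle S\rangle$, and $Z$ approaches its one-loop value as $k\to\infty$. Integrating from infinity and using (\ref{equil}) with $f=S$, we get
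\begin{equation}
Z=\frac{J(0)\,(2\pi/k)^{n_0/2}}{\sqrt{\det(H|_{\cN})}}\,
\exp\left[\int_k^\infty\Big(\pi_{k'}(S)-\frac{n_0}{2k'}\Big)dk'+O(e^{-ck})\right],\label{Z}
\end{equation}
where $\pi_{k'}$ is the equilibrium state at $\hbar=1/k'$. Thus different saddles must be simulated separately and combined with complex weights, in agreement with \cite{HHT}. On $S^3$ there is a single sector. There $\pi(f)$ equals the normalized average over \emph{all} lattice fields, up to $O(e^{-ck})$.

\section{Runaway solutions}

One may wonder whether the condition $\tau>t$ in (\ref{main}) is only a convenience of the proof. We now show that some such restriction is necessary. Power-law tails are known for complex Langevin and related equations in one variable \cite{AGS,HM}. Here they are produced by the CS force acting on the sphaleron.

Take $G=SU(2)$, the round $M_3=S^3$, $A_0=0$, $K=1$ and $\beta>0$. Use any mode cutoff which contains the Maurer-Cartan form $\theta$. The Langevin equation is
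\begin{equation}
dz=v(z)\,dt+\sqrt{2\hbar}\,dW,\qquad v=-\partial S,\label{poly}
\end{equation}
with $v$ a cubic polynomial on $\mathbb C^n$, and both (\ref{allorders}) and (\ref{main}) apply to it. We shall find $m$ and $T_*$, independent of $k$, such that for every $k>0$ and every $T>T_*$
\begin{equation}
\E\big[\,|S_{YM}(z_T)|^m;\ \text{no explosion up to time }T\,\big]=\infty .\label{infinite}
\end{equation}
In the rest of this Section lower bounds on probabilities may depend on $k$ and $T$.

We begin with an exact solution. We have $d\theta=-\theta\wedge\theta$ and $*d\theta=p\,\theta$. Let us take $p<0$, the other orientation being related by complex conjugation. For $A=x\theta$ one finds
\[
*F=p\,x(1-x)\,\theta,\qquad d_A^*F=p^2x(1-x)(1-2x)\,\theta .
\]
The complex line $\mathbb C\theta$ is therefore invariant under the drift, which reduces to
\[
\dot x=-x(1-x)\big[\beta p^2(1-2x)+ip/2\pi\big].
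\]
Putting $x=\frac12+iy$ we obtain the real equation
\begin{equation}
\dot y=\big(\tfrac14+y^2\big)(ay+a'),\qquad a=2\beta p^2,\quad a'=|p|/2\pi .\label{blow}
\end{equation}
The solution starting at the real configuration $A=\theta/2$ reaches infinity in a finite time, which we call $T_*$.

Given $T>T_*$, consider the following smooth real noise history along $\theta$. It vanishes on an initial interval, during which $z$ rests at $0$. It then carries $\re x$ from $0$ to $\frac12$ in a very short time, during which $\operatorname{Im}x$ changes very little. After that it vanishes again. By adjusting the length of the initial interval we obtain a path $z_*$ which blows up exactly at $T$. From (\ref{blow}),
\begin{equation}
z_*(t)=(T-t)^{-1/2}a_*+O(1),\qquad a_*=i(2a)^{-1/2}\theta .\label{profile}
\end{equation}

Next we show that the process reaches a full neighbourhood of this path. Fix $t_1=T-\Delta$ in its last stage, with $\Delta$ small. Near our noise history, $z_{t_1}$ is a $C^1$ function of the continuous path $W$. Its differential is onto $\mathbb C^n=\mathbb R^{2n}$. Indeed, during the initial interval a real perturbation of the noise is propagated in each mode by $e^{-(\beta p^2+ip/2\pi)t}$, whose phase varies with $t$, and the later linearized flow is invertible.

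Choose $2n$ smooth orthonormal Cameron-Martin directions on which this differential is invertible. Split $W$ into its Gaussian components along them and an independent remainder. For remainders in a set of positive probability, the inverse function theorem shows that these $2n$ components cover a fixed ball $\mathcal B$ centred at $z_*(t_1)$, with bounded Jacobian. Hence the law of $z_{t_1}$ dominates a positive multiple of Lebesgue measure on $\mathcal B$. (This is the usual argument for positivity of densities \cite{BL}.)

We now show that blow-up survives the noise after $t_1$. Let $w(t)=\sqrt{2\hbar}\,(W_t-W_{t_1})$ on $[t_1,T]$, continued as a constant. The event $\sup|w|\le\eta$ has positive probability and is independent of the past. On this event, for small $\delta>0$, we look for a solution of (\ref{poly}) on $[t_1,T+\delta)$ of the form
\[
\hat z(t)=z_*(t-\delta)+w(t)+e^{s/2}\xi(s),\qquad s=-\log(T+\delta-t)\ge s_1,
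\]
where $s_1=-\log(\Delta+\delta)$. Let $v_3$ be the cubic part of $v$ and let $Q=Dv_3(a_*)-\frac12$. Using (\ref{profile}), the equation becomes
\begin{equation}
\frac{d\xi}{ds}=Q\xi+\cR(s,\xi),\label{selfsim}
\end{equation}
where, for $|\xi|\le1$ and $\eta\le1$,
\[
|\cR(s,0)|\le C\eta\,e^{-s/2},\qquad|\partial_\xi\cR|\le C(e^{-s/2}+|\xi|).
\]

We solve it by the Lyapunov-Perron method. Choose $\gamma'\in(0,\frac12)$ such that $Q+\gamma'$ has no eigenvalue on the imaginary axis. Integrate its stable components forward from $s_1$ and its unstable ones backward from infinity. This gives a right inverse of $d/ds-Q$ which is bounded in the norm $\sup_{s\ge s_1}e^{\gamma'(s-s_1)}|\xi(s)|$, uniformly in $s_1$. For small $\Delta$, $\delta$ and $\eta$, eq.\ (\ref{selfsim}) is then a contraction, and it has a solution with $|\xi|\le C\eta$. We fix $\Delta$ first, which determines $\mathcal B$. We then take $\eta$ and $\delta$ so small that $\hat z(t_1)$ lies in the concentric ball of half the radius.

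It remains to count the trajectories that follow $\hat z$. Within distance $1$ of $\hat z(t)$ we have $|Dv|\le C_1/(T+\delta-t)$, with $C_1$ independent of $k$, $T$ and $\delta$. By Gronwall's inequality, any solution with the same noise which is within $\frac12\delta^{C_1}$ of $\hat z$ at time $t_1$ stays within distance $1$ of it up to time $T$. For such a solution
\[
z_T=\delta^{-1/2}\big(a_*+O(\eta)+O(\delta^{1/2})\big).
\]
The quartic part of $S_{YM}$ does not vanish at $a_*$, so $|S_{YM}(z_T)|\ge c\,\delta^{-2}$. By the lower bound on the law of $z_{t_1}$, this happens with probability at least $c\,\delta^{2nC_1}$. In other words,
\begin{equation}
\Prob\big(|S_{YM}(z_T)|\ge R\big)\ge c\,R^{-nC_1}\qquad\text{for all large }R,
\end{equation}
which proves (\ref{infinite}) for every $m\ge nC_1$. For the polynomial observable $f=S_{YM}^m$ the left side of (\ref{claim}) is therefore not even defined, although its perturbative series relaxes correctly at every order.

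\section{Conclusions}

The convergence of SQ for the regulated non-Abelian CS theory had been checked in \cite{CRS} for one correlation function, to second order and without ghosts. We have found that, with a cutoff and around a flat connection without moduli, the question has three different answers according to how it is posed.

As a formal series, the process relaxes to the Faddeev-Popov expansion for every observable and at every order, eq.\ (\ref{allorders}). This part adapts to a complex action ideas which are familiar for real ones \cite{FI,DL,HK}. As an unrestricted stochastic process it can fail to define the required averages, at any level $k$, eq.\ (\ref{infinite}). If runaway trajectories are discarded or reset, it agrees with the path integral up to an exponentially small error, eqs.\ (\ref{main}) and (\ref{equil}), and it determines the partition function, eqs.\ (\ref{sum}) and (\ref{Z}). The proof of (\ref{main}) uses only analyticity, gauge invariance, linear stability and the existence of the contour $\Gamma$. It therefore applies to other complex actions with these properties.

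Several questions remain open. Our constants, including $k_0$, depend on the cutoff, and we have not constructed a continuum limit. Even for the real three-dimensional Yang-Mills equation that requires the renormalization theory of \cite{CCHS}. We have not treated flat connections with moduli, nor shown that the order $e^{-ck}$ of the error is optimal. We have also left aside the relation with four-dimensional Topological Yang-Mills theory, which is the other subject of \cite{CRS}.

\begin{thebibliography}{99}
\bibitem{Wi} E.~Witten, Commun. Math. Phys. 121 (1989) 351.
\bibitem{PW} G.~Parisi and Y.-S.~Wu, Sci. Sin. 24 (1981) 483.
\bibitem{Par} G.~Parisi, Phys. Lett. B131 (1983) 393; J.R.~Klauder, Phys. Rev. A29 (1984) 2036.
\bibitem{CRS} L.F.~Cugliandolo, G.L.~Rossini and F.A.~Schaposnik, \emph{Stochastic Quantization of the Chern-Simons Theory}, hep-th/9202030.
\bibitem{WZ} Y.-S.~Wu and C.-J.~Zhu, as described in \cite{CRS}.
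\bibitem{FH} F.~Ferrari and H.~H\"uffel, Phys. Lett. B261 (1991) 47.
\bibitem{MS} G.~Menezes and N.F.~Svaiter, hep-th/0603222.
\bibitem{Ku} J.~Kulp, arXiv:2609.38209.
\bibitem{FI} E.~Floratos and J.~Iliopoulos, Nucl. Phys. B214 (1983) 392; W.~Grimus and H.~H\"uffel, Z. Phys. C18 (1983) 129.
\bibitem{BCG} D.~Benedetti, I.~Chevyrev and R.~Gurau, arXiv:2603.10761.
\bibitem{DL} F.~Di Renzo and L.~Scorzato, hep-lat/0410010; M.~Dalla Brida and M.~L\"uscher, arXiv:1703.04396.
\bibitem{BZ} L.~Baulieu and D.~Zwanziger, Nucl. Phys. B193 (1981) 163.
\bibitem{HK} H.~H\"uffel and G.~Kelnhofer, hep-th/9804133.
\bibitem{ASS} G.~Aarts, E.~Seiler and I.-O.~Stamatescu, Phys. Rev. D81 (2010) 054508.
\bibitem{NNS} K.~Nagata, J.~Nishimura and S.~Shimasaki, arXiv:1606.07627.
\bibitem{CDK} Z.~Cai, X.~Dong and Y.~Kuang, arXiv:2007.10198.
\bibitem{MSS} M.~Mandl, E.~Seiler and D.~Sexty, arXiv:2508.14512.
\bibitem{Ma} M.~Mandl, arXiv:2604.12388.
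\bibitem{SSSS} M.~Scherzer, E.~Seiler, D.~Sexty and I.-O.~Stamatescu, arXiv:1808.05187.
\bibitem{HHT} T.~Hayata, Y.~Hidaka and Y.~Tanizaki, arXiv:1511.02437.
\bibitem{Lu} M.~L\"uscher, Commun. Math. Phys. 85 (1982) 39; N.~Seiberg, Phys. Lett. B148 (1984) 456.
\bibitem{CGM} A.~Connes, M.~Gromov and H.~Moscovici, C. R. Acad. Sci. Paris 310 (1990) 273.
\bibitem{Zw} D.~Zwanziger, Nucl. Phys. B192 (1981) 259.
\bibitem{AGS} G.~Aarts, P.~Giudice and E.~Seiler, arXiv:1306.3075.
\bibitem{HM} D.P.~Herzog and J.C.~Mattingly, \emph{Noise-induced stabilization of planar flows I}, Electron. J. Probab. 20 (2015).
\bibitem{BL} G.~Ben Arous and R.~L\'eandre, Probab. Theory Relat. Fields 90 (1991) 377.
\bibitem{CCHS} A.~Chandra, I.~Chevyrev, M.~Hairer and H.~Shen, Invent. Math. 237 (2024) 541.
\end{thebibliography}

\end{document}
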